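\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\fM}{\mathfrak M}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\mom}[2]{\|#1\|_{L^{#2}(\Omega)}}

\title[Stochastic thin-film equations with rough noise]{Zero-contact angle
solutions to stochastic thin-film equations with spatially rough noise}
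\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic thin-film equation, Stratonovich noise, rough noise,
martingale solution, entropy estimate, contact angle}
\subjclass[2020]{60H15, 76A20, 35K65, 35R35}

\begin{document}

\begin{abstract}
We construct global nonnegative martingale solutions with zero contact angle to
the stochastic thin-film equation with quadratic mobility, for Stratonovich
noise of spatial regularity $H^s$, $s>1/3$, and for measure-valued initial data.
Gr\"un and Klein obtained such solutions for $s=2$. The construction rests on an
$\alpha$-entropy estimate for $\frac{1-3s}{1+s}<\alpha<0$. To derive it, the
entropy is split into dyadic ranges of the film height, and on each range the
high frequencies of the noise are removed by a separate corrector. A scaling
argument shows that the a priori estimate is false for
$\alpha<\frac{1-3s}{1+s}$. In particular, the threshold $1/3$ is optimal for
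this estimate.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the stochastic thin-film equation
\begin{equation}\label{eq:stfe}
 \mathrm du=-(m(u)u_{xxx})_x\dd t+(\sqrt{m(u)}\circ\mathrm dW)_x,
 \qquad m(u)=u^2,
\end{equation}
with periodic boundary conditions. Here $u\ge0$ is the height of a viscous film
driven by surface tension, and the Wiener process $W$ accounts for thermal
fluctuations. The physical derivations \cite{DMS,GMR} lead to noise which is
white in space, whereas the existence theory for droplets requires a
considerable amount of spatial smoothness. We ask how much of it is needed.

The first martingale solutions are due to Fischer and Gr\"un \cite{FG}, who
treated It\^o noise in the presence of a repulsive potential. Gess and Gnann
\cite{GG} solved \eqref{eq:stfe} for nonnegative initial data in $H^1$. Gr\"un
and Klein \cite{GK} then constructed solutions with zero contact angle. Their
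tool is a stochastic version of the $\alpha$-entropy estimates of \cite{BBD,BP},
which bounds
\begin{equation}\label{eq:two}
 \int_0^T\!\!\int\big((u^{\frac{\alpha+3}4})_x\big)^4\dd x\dd t
 \qquad\text{and}\qquad
 \int_0^T\!\!\int\big((u^{\frac{\alpha+3}2})_{xx}\big)^2\dd x\dd t
\end{equation}
for $\alpha\in(-1/3,0)$. Independently, Sauerbrey \cite{S2d} treated two space
dimensions with $\alpha\in(-1,0)$. All of these papers assume that $W$ takes
values in $H^2$. So does \cite{DGGG}, which covers the mobilities $u^n$,
$n\in[8/3,4)$.

Less regular noise has been considered since. Dareiotis, Gess, Gnann, and
Sauerbrey \cite{DGGS} observed that mass conservation and $\alpha$-entropy
estimates suffice for a compactness argument. This allowed them to treat
measure-valued data and noise in $H^1$ for $n\in[8/3,3)$; see \cite{S23} for
$n\in(2,3)$. Agresti and Sauerbrey \cite{AS} reach spatial regularity above
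$1/2$, for strictly positive solutions and locally in time. For white noise,
Gess, Otto, and Sauerbrey \cite{GOS} construct a diffusion by means of Dirichlet
forms, a method which does not cover initial data with a contact line. We know of
no global existence result for droplets with noise less regular than $H^1$.

Our aim is to construct zero-contact angle solutions to \eqref{eq:stfe} for noise
in $H^s$ with any $s>1/3$. The barrier at $s=1$ has a simple origin. If
$\lambda_k$ are the Fourier amplitudes of $W$, It\^o's formula for the entropy
$-\int u^{\alpha+1}$ produces a multiple of
$\sum_kk^2\lambda_k^2\int u^{\alpha+1}$, which is infinite below $H^1$. The usual
remedy is to subtract the solution of a linear stochastic equation
\cite{DPD,DdMH}. In the present case the entropy is singular at $u=0$, so the
subtracted process has to be small compared with $u$. But the relaxation rate
$u^2k^4$ of the $k$-th mode, which should make it small, degenerates at $u=0$.

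We resolve this by writing the entropy as a sum of pieces $G_h$, $h\in2^{\Z}$,
with $G_h''$ supported at heights comparable to $h$, and by evaluating each piece
at a \emph{different} function $u-z^h$. The corrector $z^h$ is built from
nondegenerate linear equations. It absorbs the frequencies above a cut-off
slightly larger than $h^{-1/(1+s)}$ and is transported by the remaining ones.
The first quantity in \eqref{eq:two} survives the summation over $h$. Adapting a
corrector to the value of the solution is an idea from the theory of quasilinear
singular equations \cite{OW,FuGu}, and a level-wise analysis of a degenerate
second-order equation with rough noise is carried out in \cite{TW}. No results
from these works are used here.

The paper is organized as follows. Sections~\ref{sec:prelim} and \ref{sec:main}
contain the hypotheses and the results. In Section~\ref{sec:approx} we take the
solutions of \cite{GK} as approximations and construct the correctors. The
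entropy estimate and its optimality are proved in Section~\ref{sec:entropy}. In
Section~\ref{sec:conv} we remove the truncation of the noise. As in \cite{DGGS},
no energy estimate enters this step. The appendix justifies our use of It\^o's
formula.

\medskip\noindent\textbf{Notation.}
We work on $\cO=\R/2\pi\Z$, to which any other period can be reduced by scaling,
and put $\cO_T=\cO\times(0,T)$. Integrals without a specified domain are taken
over $\cO$ with respect to $x$. The norm of $L^p(\cO)$ is $\|\cdot\|_p$, and
$\langle\cdot,\cdot\rangle$ is the pairing of measures and functions. We fix
$0\le\rho\in C_c^\infty(-1,1)$ with integral one and write $J_K$ for convolution
with $K\rho(K\,\cdot)$. Thus $\|\varphi-J_K\varphi\|_p\le K^{-1}\|\varphi_x\|_p$.

\section{Preliminaries}\label{sec:prelim}

Let $g_k=\pi^{-1/2}\sin kx$ for $k>0$, $g_0=(2\pi)^{-1/2}$, and
$g_k=\pi^{-1/2}\cos kx$ for $k<0$. The noise is
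$W=\sum_{k\in\Z}\sigma_k\beta_k$, where $\sigma_k=\lambda_kg_k$ and the $\beta_k$
are independent standard Brownian motions. Given $\mu,\ell>0$, we assume the
following.
\begin{itemize}
\item[(H1)] The initial law $\Lambda^0$ is a probability measure on the set $\fM$
of nonnegative measures on $\cO$ of mass at most $\mu$. We equip $\fM$ with the
weak-$*$ topology, in which it is compact and metrizable.
\item[(H2)] We have $\lambda_{-k}=\lambda_k\ge0$, and for some $s\in(1/3,1]$,
\[
 \sum_{k\in\Z}(1+|k|)^{2s}\lambda_k^2\le\ell^2 .
\]
\end{itemize}
For every finite set $I=-I\subset\Z$,
\begin{equation}\label{eq:cov}
 \sum_{k\in I}\sigma_k(x)\sigma_k(y)
 =\frac1{2\pi}\sum_{k\in I}\lambda_k^2\cos k(x-y).
\end{equation}
Hence $\sum_I\sigma_k\sigma_k'=0$ and $\sum_I\sigma_k^2=2c_I$, where
$c_I=\frac1{4\pi}\sum_I\lambda_k^2$. The Stratonovich correction is therefore
$c_Su_{xx}$ with $c_S=\frac1{4\pi}\sum_{\Z}\lambda_k^2$, cf.\
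\cite[Appendix~A]{GK}, and \eqref{eq:stfe} takes the form
\begin{equation}\label{eq:ito}
 \mathrm du=\big(-(u^2u_x)_{xxx}+3(uu_x^2)_{xx}-(u_x^3)_x+c_Su_{xx}\big)\dd t
 +\sum_k(\sigma_ku)_x\dd\beta_k .
\end{equation}
We abbreviate
\[
 \cB(u,\phi)=\int u_x^3\phi_x+3uu_x^2\phi_{xx}+u^2u_x\phi_{xxx}+c_Su\phi_{xx}.
\]

\begin{definition}\label{def:sol}
A \emph{martingale solution} on $[0,T]$ consists of a stochastic basis with
complete right-continuous filtration, independent Brownian motions
$(\beta_k)_{k\in\Z}$ with respect to it, and an adapted process $u$ with paths in
$C([0,T];\fM)\cap L^3(0,T;W^{1,3}(\cO))$, such that $u(0)$ has law $\Lambda^0$
and, for every $\phi\in C^\infty(\cO)$, almost surely for all $t\in[0,T]$,
\begin{equation}\label{eq:weak}
 \langle u(t)-u(0),\phi\rangle=\int_0^t\cB(u,\phi)\dd t'
 -\sum_k\int_0^t\langle u,\sigma_k\phi_x\rangle\dd\beta_k .
\end{equation}
The solution is called \emph{regular} if only finitely many $\lambda_k$ are
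nonzero, $u$ is almost surely continuous on $\cO\times[0,T]$, and both quantities
in \eqref{eq:two} have finite moments of all orders for every
$\alpha\in(-1/3,0)$.
\end{definition}

Since $u_x=0$ almost everywhere on $\{u=0\}$, \eqref{eq:weak} is the weak
formulation used in \cite{GK}. Solutions are nonnegative by definition, and they
conserve mass, as the choice $\phi=1$ shows. The stochastic integral is well
defined because
\begin{equation}\label{eq:qv}
 |\langle u,\sigma_k\phi_x\rangle|\le\mu\lambda_k\|\phi_x\|_\infty .
\end{equation}

For $\theta\in(0,1)$ we put
\[
 \cD_\theta(u)=\int_{\{u>0\}}u^{\theta-2}u_x^4,\qquad
 D_\theta(u)=\int_0^T\cD_\theta(u(t))\dd t .
\]
If $\theta=\alpha+1$, then $D_\theta(u)$ is a constant multiple of the first
quantity in \eqref{eq:two}. The following interpolation estimate is of the type
used in \cite{DGGS}.

\begin{lemma}\label{lem:interp}
Let $r=(\theta+6)/2\in(3,4)$, and let $0\le u\in W^{1,3}(\cO)$ have mass at most
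$\mu$. Then
\[
 \|u\|_\infty^{\theta+5}+\|u\|_{W^{1,r}}^r\le C(\theta,\mu)\,(1+\cD_\theta(u)).
\]
\end{lemma}

\begin{proof}
By H\"older's inequality,
$\int|(u^{(\theta+5)/4})_x|\le C\cD_\theta(u)^{1/4}\mu^{3/4}$. Since
$\min u\le\mu$, this bounds $\|u\|_\infty^{\theta+5}$, and hence
$\int u^{\theta+6}$. Young's inequality gives
$|u_x|^r\le u^{\theta-2}u_x^4+u^{\theta+6}$ on $\{u>0\}$.
\end{proof}

\section{Main Results}\label{sec:main}

The range of admissible entropies is determined by the number
\[
 \alpha_s=\frac{1-3s}{1+s},
\]
which is negative precisely for $s>1/3$.

\begin{theorem}\label{thm:main}
Assume (H1) and (H2), and let $T>0$. Then \eqref{eq:stfe} has a martingale
solution $u$ on $[0,T]$ with the following properties.
\begin{enumerate}
\item For all $q\ge1$ and $\alpha\in(\alpha_s,0)$,
\begin{equation}\label{eq:main1}
 \E\Big[\Big(\int_0^T\!\!\int\big((u^{\frac{\alpha+3}4})_x\big)^4\dd t\Big)^q\Big]
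 \le C(\alpha,q,s,T,\mu,\ell).
\end{equation}
\item If $s=1$, then in addition, for all $q\ge1$ and $\alpha\in(-1,0)$,
\begin{equation}\label{eq:main2}
 \E\Big[\Big(\int_0^T\!\!\int\big((u^{\frac{\alpha+3}2})_{xx}\big)^2\dd t\Big)^q\Big]
 \le C(\alpha,q,T,\mu,\ell).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:angle}
Almost surely, the following holds for almost all $t\in(0,T)$. For every
$b<\frac34(1+s)$, $b>0$, there is a finite constant $C(b,t,\omega)$ such that
\[
 u(t,x)\le C(b,t,\omega)\,|x-x_0|^{b}\qquad\text{whenever }u(t,x_0)=0 .
\]
In particular, $u(t,\cdot)$ is differentiable at each of its zeros, with
derivative zero.
\end{corollary}

Since $\alpha_{1/2}=-1/3$, estimate \eqref{eq:main1} holds in the whole range of
\cite{GK} already for noise in $H^{1/2}$. A bound like \eqref{eq:main2} cannot be
expected for $s<1$: for the linear equation
$\mathrm dz+z_{xxxx}\dd t=\mathrm dW_x$, the expectation of
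$\int_0^T\|z_{xx}\|_2^2\dd t$ is finite only if $\sum k^2\lambda_k^2<\infty$. The
energy bound and the space-time H\"older continuity, which \cite{GK} proves for
data in $H^1$ and noise in $H^2$, are not asserted here.

We obtain \eqref{eq:main1} as an a priori estimate valid for all regular
solutions (Theorem~\ref{thm:apriori}). Apart from the endpoint, its range is
optimal.

\begin{theorem}\label{thm:sharp}
Let $s\in[0,1)$, $T>0$, and $\alpha\in(-1,0)$ with $\alpha<\alpha_s$. There is a
sequence of regular solutions on $[0,T]$, with constant initial data in $(0,1]$
and with noises satisfying $\sum_k(1+|k|)^{2s}\lambda_k^2\le8$, along which the
left-hand side of \eqref{eq:main1} with $q=1$ tends to infinity. For $s\le1/3$,
this applies to every $\alpha\in(-1,0)$.
\end{theorem}

\section{Approximate Solutions and Their Correctors}\label{sec:approx}

The approximate solutions are provided by the following special case of
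\cite[Theorem~3.1]{GK}.

\begin{theorem}[Gr\"un and Klein]\label{thm:GK}
Suppose that $\lambda_{-k}=\lambda_k\ge0$, that only finitely many $\lambda_k$
are nonzero, and that $\Lambda^0$ is concentrated on a bounded set of nonnegative
functions in $H^1(\cO)$. Then a regular solution exists on $[0,T]$ for every
$T>0$.
\end{theorem}

In this section and in Subsection~\ref{sub:estimate}, $u$ is a regular solution
and (H1), (H2) hold. We fix $\alpha\in(\alpha_s,0)$ and set $\theta=\alpha+1$, so
that $\frac{2-2s}{1+s}<\theta<1$. We can then choose $\gamma$ with
\begin{equation}\label{eq:gamma}
 \gamma(1+s)>1,\qquad \theta>(2-2s)\gamma,\qquad \theta>2-4s\gamma .
\end{equation}
The third inequality follows from the first. Constants $C$ may depend on
$s,\theta,\gamma,T,\mu,\ell$ and on integrability exponents. They do not depend
on the number of nonzero modes, nor on the parameters $h$, $A$, $j$, $\kappa$
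introduced below.

\subsection{Construction of the correctors}
Let $A\ge1$ and $h\in\HH:=\{2^i:i\in\Z\}$. The index $h$ will mostly be
suppressed. We put
\[
 N=A\max(1,h^{-\gamma}),\qquad I=\{k\in\Z:|k|\le N\},\qquad b_h=\min(1,h^{-1}).
\]
By (H2),
\begin{equation}\label{eq:lowhigh}
 d_I:=\sum_{k\in I}k^2\lambda_k^2\le\ell^2N^{2-2s},\qquad
 \sum_{k\notin I}\lambda_k^2\le\ell^2N^{-2s}.
\end{equation}
Fix a smooth function $\Psi:\R\to[1/8,8]$ which is the identity on $[1/4,4]$ and
constant on $(-\infty,1/8]$ and on $[8,\infty)$. Define
\[
 \psi=h\Psi(u/h),\quad a=\psi^2,\quad \Sigma(t)=\{x:h/8<u(t,x)<8h\},\quad
 w(t)=\|u_x(t)\|_{L^4(\Sigma(t))}.
\]
The mass bound gives $|\Sigma|\le Cb_h$. Consequently,
\begin{equation}\label{eq:psi}
 \tfrac1{64}h^2\le a\le64h^2,\qquad \|a_x\|_4\le Chw,\qquad
 \|\psi_x\|_2\le Cb_h^{1/4}w .
\end{equation}

We divide the frequencies outside $I$ into narrow bands, on each of which
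$\partial_x^4$ is close to a multiple of the identity. For $\e\in(0,1/8)$ and
$j\ge0$, let
\[
 K_j=N(1+\e)^j,\qquad B_j=\{k\in\Z:K_j<|k|\le K_{j+1}\}.
\]
Take $\eta\in C_c^\infty(-2,2)$ with $\eta=1$ on $[-1,1]$, and let $P_j$ and
$Q_j$ be the Fourier multipliers with symbols
\[
 \eta\Big(\frac{|\xi|-K_j}{\e K_j}\Big)\qquad\text{and}\qquad
 (\xi^4-K_j^4)\,\eta\Big(\frac{|\xi|-K_j}{2\e K_j}\Big).
\]
Then $P_jg_k=g_k$ for $k\in B_j$, and $K_j^4+Q_j$ agrees with $\partial_x^4$ on
the frequency support of $P_j$. In the variable $y=(|\xi|-K_j)/(\e K_j)$, the
symbol of $Q_j$ is $\e K_j^4$ times $\e^{-1}((1+\e y)^4-1)\eta(y/2)$. The latter
function is bounded in $C_c^2(-4,4)$ uniformly in $\e$. So the kernel of $Q_j$
has $L^1(\R)$-norm at most $C_0\e K_j^4$, with an absolute constant $C_0$. We fix
$\e$ once and for all so that
\begin{equation}\label{eq:Q}
 \|Q_j\|_{L^p\to L^p}\le2^{-13}K_j^4\qquad(1\le p\le\infty).
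\end{equation}

Let $Y_j$ solve the linear equation
\begin{equation}\label{eq:Y}
\begin{split}
 \mathrm dY_j={}&\big(-(J_{K_j}a)(K_j^4+Q_j)Y_j+c_SY_{j,xx}\big)\dd t\\
 &+\sum_{k\in I}\sigma_kY_{j,x}\dd\beta_k
 +\sum_{k\in B_j}(J_{K_j}\psi)\sigma_k'\dd\beta_k,\qquad Y_j(0)=0 .
\end{split}
\end{equation}
If $\lambda_k=0$ for all $k\in B_j$, which is the case for all but finitely many
$j$, we take $Y_j=0$. Otherwise $c_S>c_I$, so that \eqref{eq:Y} is strictly
stochastically parabolic. Its coefficients are predictable, and all their spatial
derivatives have deterministic bounds. The variational theory \cite{KR}, applied
in the triples $H^{i+1}\subset H^i\subset H^{i-1}$, yields a unique solution in
$C([0,T];H^i(\cO))$ for every $i$. It has moments of all orders, because
$|(\sigma_kY_x,Y)_{H^i}|$ is bounded by a multiple of $\|Y\|_{H^i}^2$. The
corrector and a quantity which measures its size are
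\[
 z=z^h=\sum_jP_jY_j,\qquad Z=N^{-s}+\sum_jK_j\|Y_j\|_4 .
\]
We have
\begin{equation}\label{eq:z}
 \int z=0,\qquad \|z_x\|_4+N\|z\|_4\le CZ .
\end{equation}

\subsection{Estimates for the correctors}
For $\delta\in(0,1/8]$, to be fixed in Section~\ref{sec:entropy}, let
\[
 \Omega_A=\Big\{\sup_{t\le T}\|z^h(t)\|_\infty<\delta h
 \ \text{ for all }h\in\HH\Big\}.
\]

\begin{lemma}\label{lem:moments}
For every $q\ge1$,
\[
 \sup_{t\le T}\mom{Z(t)}q\le CN^{-s}\qquad\text{and}\qquad
 \PP(\Omega\setminus\Omega_A)\le C(\delta)A^{-q}.
\]
\end{lemma}

\begin{proof}
We drop the index $j$. Let $p\ge2$ be even, $y=\|Y\|_p^p$, and $\bar y=K^{-1-s}$.
In It\^o's formula for $y$, the term $c_SY_{xx}$ and the quadratic variation of
the transport noise add up to
\[
 -p(p-1)(c_S-c_I)\int Y^{p-2}Y_x^2\le0 .
\]
By \eqref{eq:psi} and \eqref{eq:Q}, the damping term contributes at most
$-ph^2K^4y/128$. Since $\sum_{B}\|\sigma_k'\|_\infty^2\le CK^4\bar y^2$, the
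quadratic variation of the last sum in \eqref{eq:Y} contributes at most
$Ch^2K^4\bar y^2y^{1-2/p}$. Young's inequality gives
\begin{equation}\label{eq:y}
 \mathrm dy\le h^2K^4\big(-y/128+C\bar y^p\big)\dd t+\mathrm dM,
\end{equation}
where
\[
 \mathrm dM=-\sum_{k\in I}\Big(\int\sigma_k'Y^p\Big)\dd\beta_k
 +p\sum_{k\in B}\Big(\int Y^{p-1}(J_K\psi)\sigma_k'\Big)\dd\beta_k .
\]
Hence $\sup_t\E\|Y(t)\|_p^p\le C\bar y^p$ for all even $p$. Summation over the
geometric sequence $K_j$ proves the first claim.

Next, $\mathrm d\langle M\rangle\le C(d_Iy^2+h^2K^4\bar y^2y^{2-2/p})\dd t$ and
$d_I\le CK^2$. The bound just proved, with $2p$ in place of $p$, shows
$\E\langle M\rangle_T\le C(1+h)^2K^4\bar y^{2p}$. From \eqref{eq:y} and Doob's
inequality we obtain $\E\sup_ty\le C(1+h)^2K^4\bar y^p$. As
$\|PY\|_\infty\le CK^{1/p}\|Y\|_p$, it follows for $p\ge5/s$ that
\[
 \mom{\sup\nolimits_t\|z\|_\infty}p\le C(1+h)^{2/p}N^{5/p-1-s}.
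\]
Take $p\ge\max(q,5/s)$ so large that $\gamma(1+s-5/p)>1$, which is possible by
\eqref{eq:gamma}. Markov's inequality yields
\[
 \PP(\Omega\setminus\Omega_A)\le C\delta^{-p}A^{-p}
 \Big(\sum_{h\le1}h^{p(\gamma(1+s-5/p)-1)}+\sum_{h>1}h^{2-p}\Big),
\]
and both sums over $\HH$ are finite.
\end{proof}

\begin{lemma}\label{lem:eqz}
The corrector satisfies
\begin{equation}\label{eq:eqz}
\begin{split}
 \mathrm dz={}&\big(-(az_x)_{xxx}-R_{xx}+c_Sz_{xx}\big)\dd t\\
 &+\sum_{k\in I}(\sigma_kz_x+e_k)\dd\beta_k
 +\sum_{k\notin I}(\psi\sigma_k'+e_k)\dd\beta_k
\end{split}
\end{equation}
with remainders obeying
\begin{gather}
 \|R\|_2\le ChwZ,\qquad
 \|e_k\|_2\le C\lambda_k\|\psi_x\|_2\quad(k\notin I),\label{eq:rem1}\\
 \|e_k\|_2\le C|k|\lambda_kN^{-1}Z\quad(k\in I),\qquad
 \Big\|\sum_{k\in I}\sigma_ke_k\Big\|_4\le CZ^3 .\label{eq:rem2}
\end{gather}
\end{lemma}

\begin{proof}
If $L$ is convolution with a kernel $\mathsf k$ on $\R$ and
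$[L,\varphi]F=L(\varphi F)-\varphi LF$, then Minkowski's and H\"older's
inequalities give
\begin{equation}\label{eq:comm}
 \|[L,\varphi]F\|_p\le\|\varphi_x\|_{p_1}\|F\|_{p_2}\int_\R|y\,\mathsf k(y)|\dd y,
 \qquad\tfrac1p=\tfrac1{p_1}+\tfrac1{p_2}.
\end{equation}
We apply $P=P_j$ to \eqref{eq:Y} and sum over $j$. Since $\e$ is fixed, the
kernel of $P$ is $K\mathsf k_0(K\,\cdot)$ with a fixed Schwartz function
$\mathsf k_0$. The symbol of $P$ vanishes near the origin, so the same is true of
$K^3S$, where $S=\partial_x^{-3}P$. We write $P'=\partial_xP$ and
$S'=\partial_xS$.

Let $F=(K^4+Q)Y$. Then $SF=(PY)_x$, and therefore
\[
 P\big((J_Ka)F\big)=\big(a(PY)_x\big)_{xxx}+R_{j,xx},
\]
where
\[
 R_j=\partial_x\big(S((J_Ka)F)-aSF\big)=[S',a]F-a_xSF+S'\big((J_Ka-a)F\big).
\]
Each of the three terms is bounded in $L^2$ by $CK^{-3}\|a_x\|_4\|F\|_4$, which
is at most $ChwK\|Y\|_4$. This proves the bound for $R=\sum_jR_j$.

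For $k\in B_j$ we have $P\sigma_k'=\sigma_k'$. Hence
\[
 e_k=P\big((J_K\psi)\sigma_k'\big)-\psi\sigma_k'
 =[P,\psi]\sigma_k'+P\big((J_K\psi-\psi)\sigma_k'\big),
\]
and $\|e_k\|_2\le CK^{-1}\|\psi_x\|_2\|\sigma_k'\|_\infty
\le C\lambda_k\|\psi_x\|_2$.

For $k\in I$ we have
\[
 e_k=\sum_j[P_j,\sigma_k]Y_{j,x}
 =\sum_j\big([P_j',\sigma_k]Y_j-P_j(\sigma_k'Y_j)\big).
\]
By \eqref{eq:comm}, $\|e_k\|_2\le C|k|\lambda_k\sum_j\|Y_j\|_2$, which is the
first part of \eqref{eq:rem2}. Finally, let
$\Gamma(y)=\frac1{2\pi}\sum_I\lambda_k^2(\cos ky-1)$, and let $\mathsf k_j$ be
the kernel of $P_j$. By \eqref{eq:cov},
\[
 \sum_{k\in I}\sigma_ke_k=\sum_j(\mathsf k_j\Gamma)*Y_{j,x}
 =\sum_j(\mathsf k_j\Gamma)'*Y_j .
\]
Since $|\Gamma(y)|\le d_Iy^2$ and $|\Gamma'(y)|\le d_I|y|$, we have
$\|(\mathsf k_j\Gamma)'\|_{L^1(\R)}\le Cd_I/K_j$. The $L^4$-norm of the sum is
thus at most $Cd_IN^{-2}Z\le CN^{-2s}Z\le CZ^3$.
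\end{proof}

\section{An $\alpha$-Entropy Estimate for Rough Noise}\label{sec:entropy}

\subsection{The estimate}\label{sub:estimate}
Fix $0\le\chi\in C_c^\infty(1/2,2)$ with $\sum_{h\in\HH}\chi(r/h)=1$ for $r>0$.
Put $v=v^h=u-z^h$ and, on $\Omega_A$,
\[
 H_A=\sum_{h\in\HH}h^\theta\int_0^T\!\!\int\chi(v^h/h)\,(v^h_{xx})^2\dd t .
\]

\begin{theorem}\label{thm:apriori}
There is $\delta=\delta(\theta)\in(0,1/8]$ such that every regular solution
satisfies, for all $A\ge1$ and $q\ge1$,
\begin{equation}\label{eq:apriori}
 \mom{\one_{\Omega_A}(D_\theta(u)+H_A)}q\le CA^{2-2s}.
\end{equation}
Moreover, every regular solution satisfies \eqref{eq:main1}, and also
\eqref{eq:main2} if $s=1$.
\end{theorem}

A priori, $D_\theta(u)$ is known to be finite only for $\theta>2/3$. We therefore
replace $r^\theta$ by
\[
 f(r)=r^{\theta_0}(r+\kappa)^{\theta-\theta_0},\qquad
 \theta_0=\max(\theta,3/4),\quad\kappa\in(0,1].
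\]
This weight increases to $r^\theta$ as $\kappa\downarrow0$. The function
$b=rf'/f$ is nonincreasing with values in $[\theta,\theta_0]$, and
$r^2f''/f=b(b-1)+rb'$. Hence, uniformly in $\kappa$,
\begin{equation}\label{eq:f}
 f''\le-c_0f/r^2,\qquad r^i|f^{(i)}|\le Cf\quad(1\le i\le3),
\end{equation}
with $c_0=c_0(\theta)>0$. The piece of the entropy belonging to the height $h$ is
\[
 G(r)=G_h(r)=-\int_0^\infty\min(r,y)\,\frac{f_h(y)}{y^2}\dd y\quad(r\in\R),
 \qquad f_h=f\,\chi(\cdot/h).
\]
It satisfies $r^2G''=f_h$, $G(0)=0$, $G'=0$ on $[2h,\infty)$, and
\begin{equation}\label{eq:G}
 |G^{(i)}|\le Cf(h)h^{-i}\quad(1\le i\le5),\qquad
 -G(r)\le\min\big(|G'(0)|\,r,\ Cf(h)\big)\quad(r\in\R).
\end{equation}
We write $\nu_h=f(h)h^{-2}$ and introduce the stopping time
\[
 \tau=T\wedge\inf_{h\in\HH}\inf\{t:\|z^h(t)\|_\infty\ge\delta h\}.
\]
It equals $T$ on $\Omega_A$, and $|z^h|\le\delta h$ on $\cO\times[0,\tau]$ for
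all $h$.

\begin{lemma}\label{lem:layer}
For every $h\in\HH$, almost surely,
\begin{equation}\label{eq:layer}
\begin{split}
 &\frac12\int_0^\tau\!\!\int G''(v)u^2v_{xx}^2\dd t
 -\frac13\int_0^\tau\!\!\int f_h''(u)u_x^4\dd t\\
 &\qquad\le\nu_h\int_0^\tau\big(C_1\delta w^4+C(\delta)Z^4\big)\dd t
 +Cf(h)b_hN^{2-2s}+M_h(\tau).
\end{split}
\end{equation}
Here $C_1$ depends only on $\theta$, and $M_h$ is a continuous local martingale
starting at zero which satisfies, on $[0,\tau]$,
\begin{equation}\label{eq:mart}
 \Big(\frac{\mathrm d\langle M_h\rangle}{\mathrm dt}\Big)^{1/2}
 \le Cf(h)\big(b_hN^{1-s}+h^{-1}Z^2+h^{-1}b_h^{1/4}N^{-s}w\big).
\end{equation}
\end{lemma}

\begin{proof}
Subtracting \eqref{eq:eqz} from \eqref{eq:ito}, we find
\begin{equation}\label{eq:v}
 \mathrm dv=\big(-\Pi_{xx}-(u_x^3)_x+c_Sv_{xx}\big)\dd t+\sum_kV_k\dd\beta_k,
\end{equation}
where $\Pi=(u^2u_x-az_x)_x-3uu_x^2-R$ and
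\[
 V_k=\begin{cases}
 \sigma_kv_x+\sigma_k'u-e_k,&k\in I,\\
 (\sigma_k(u-\psi))_x+\sigma_k\psi_x-e_k,&k\notin I.
 \end{cases}
\]
It\^o's formula, see Appendix~\ref{app:ito}, gives
\begin{equation}\label{eq:itoG}
 \int G(v(\tau))=\int G(u(0))+\int_0^\tau(X_1+X_2)\dd t+M_h(\tau)
\end{equation}
with $\mathrm dM_h=\sum_k\langle G'(v),V_k\rangle\dd\beta_k$ and
\[
 X_1=\int-(G'(v))_{xx}\Pi+G''(v)v_xu_x^3,\qquad
 X_2=\int G''(v)\Big(\frac12\sum_kV_k^2-c_Sv_x^2\Big).
\]
We have $G(u(0))\le0$. Since $\int v=\int u\le\mu$, \eqref{eq:G} shows that
$-\int G(v(\tau))\le Cf(h)b_h$.

For $t\le\tau$, the support of $G''(v)$ lies in the open set
$\{h/4<u<4h\}\subset\Sigma$, on which $\psi=u$ and $a=u^2$. This will be used
throughout, together with $\|v_x\|_{L^4(\Sigma)}\le C(w+Z)$. The argument of the
derivatives of $G$ is $v$ unless stated otherwise.

\smallskip\noindent\emph{Ad $X_1$.}
On the support of $G''$,
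\[
 \Pi=u^2v_{xx}-uv_x^2+E,\qquad E=-4uv_xz_x-3uz_x^2-R ,
\]
and $\|E\|_{L^2(\Sigma)}\le Ch(w+Z)Z$ by \eqref{eq:z} and \eqref{eq:rem1}. We
insert $(G'(v))_{xx}=G''v_{xx}+G'''v_x^2$ and integrate by parts in the term
$-\int(G'''u^2-G''u)v_x^2v_{xx}$. This yields
\begin{align*}
 X_1={}&-\int G''u^2v_{xx}^2-\int(G''v_{xx}+G'''v_x^2)E\\
 &+\int\Big[\tfrac13\big(G^{(4)}u^2+2G'''u\big)v_x^4
 +\tfrac13\big(2G'''u-G''\big)u_xv_x^3+G''v_xu_x^3\Big].
\end{align*}
By \eqref{eq:G}, the second integral is bounded in modulus by
\[
 \frac12\int G''u^2v_{xx}^2+C\nu_h(w+Z)^3Z .
\]
In the third integral we replace $v$ by $u$ in the arguments of the derivatives
of $G$, and $v_x$ by $u_x$. The integrand becomes
\[
 \tfrac13\big(u^2G^{(4)}(u)+4uG'''(u)+2G''(u)\big)u_x^4=\tfrac13f_h''(u)u_x^4 .
\]
The error is supported in $\Sigma$. By \eqref{eq:G} and $|u-v|\le\delta h$, its
integral is at most $C(\theta)\nu_h\delta w^4+C\nu_h(w+Z)^3Z$.

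\smallskip\noindent\emph{Ad $X_2$.}
Since $\sum_I\sigma_k\sigma_k'=0$ and $c_I\le c_S$,
\[
 \frac12\sum_{k\in I}V_k^2-c_Sv_x^2
 \le-v_x\sum_{k\in I}\sigma_ke_k+d_Iu^2+\sum_{k\in I}e_k^2 .
\]
By \eqref{eq:lowhigh} and \eqref{eq:rem2},
$\sum_I\|e_k\|_2^2\le CN^{-2s}Z^2\le CZ^4$. For $k\notin I$ we have
$V_k=\sigma_k\psi_x-e_k$ on the support of $G''$, and
\[
 \sum_{k\notin I}\|\sigma_k\psi_x-e_k\|_2^2\le CN^{-2s}w^2\le CZ^2w^2 .
\]
Using the second part of \eqref{eq:rem2} and $|\Sigma|\le Cb_h$, we arrive at
\[
 X_2\le C\nu_h(w+Z)^3Z+Cf(h)b_hN^{2-2s}.
\]
As $C(w+Z)^3Z\le\delta w^4+C(\delta)Z^4$, inequality \eqref{eq:layer} follows.

\smallskip\noindent\emph{Ad $M_h$.}
For $k\in I$,
\[
 \langle G'(v),V_k\rangle=\int\sigma_k'\big(uG'(v)-G(v)\big)-G'(v)e_k .
\]
Here $|uG'(v)|+|G(v)|\le Cf(h)h^{-1}(\min(u,h)+|z|)$ and
$\int\min(u,h)\le Chb_h$. By \eqref{eq:z} and \eqref{eq:rem2},
\[
 |\langle G'(v),V_k\rangle|\le C|k|\lambda_kf(h)\big(b_h+h^{-1}N^{-1}Z\big).
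\]
For $k\notin I$, the term $(\sigma_k(u-\psi))_x$ does not contribute, as an
integration by parts shows. Hence
$|\langle G'(v),V_k\rangle|\le C\lambda_kf(h)h^{-1}b_h^{1/4}w$ by \eqref{eq:psi}
and \eqref{eq:rem1}. Summing the squares with \eqref{eq:lowhigh} proves
\eqref{eq:mart}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apriori}]
It suffices to consider $q\ge2$. Let
\[
 D=\int_0^\tau\!\!\int_{\{u>0\}}\frac{f(u)}{u^2}\,u_x^4\dd t,\qquad
 H=\sum_{h\in\HH}\int_0^\tau\!\!\int G_h''(v^h)u^2(v^h_{xx})^2\dd t .
\]
Since $f\le\kappa^{\theta-\theta_0}r^{\theta_0}$ and $u$ is regular, we have
$\mom Dq<\infty$. Each point belongs to at most six of the sets $\Sigma_h$.
Therefore
\[
 \sum_h\nu_h\int_0^\tau w_h^4\dd t\le C_2D,\qquad
 \sum_h|f_h''|\le Cf/r^2,\qquad \sum_hf_h''=f''\le-c_0f/r^2 ,
\]
with $C_2=C_2(\theta)$. We fix $\delta$ so that $C_1C_2\delta\le c_0/6$ and sum
\eqref{eq:layer} over $h$. Using $f(h)\le h^\theta$, we obtain
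\[
 \frac{c_0}6D+\frac12H\le\sum_h\Big(Ch^{\theta-2}\int_0^TZ_h^4\dd t
 +Ch^\theta b_hN_h^{2-2s}+|M_h(\tau)|\Big).
\]
Now take norms in $L^q(\Omega)$. We use Lemma~\ref{lem:moments}, the
Burkholder--Davis--Gundy inequality with \eqref{eq:mart}, and
$(\int_0^\tau w_h^2\dd t)^{1/2}\le C\nu_h^{-1/4}D^{1/4}$. This gives
\begin{align*}
 \mom{D+H}q\le{}&C\sum_h\Big(h^{\theta-2}N_h^{-4s}+h^\theta b_hN_h^{2-2s}
 +h^{\theta-1}N_h^{-2s}\Big)\\
 &+C\mom Dq^{1/4}\sum_hh^{(3\theta-2)/4}\,b_h^{1/4}N_h^{-s}.
\end{align*}
For $h\le1$, the four summands carry the powers
\[
 \theta-2+4s\gamma,\qquad\theta-(2-2s)\gamma,\qquad\theta-1+2s\gamma,\qquad
 \tfrac14(3\theta-2+4s\gamma)
\]
of $h$. These are positive by \eqref{eq:gamma}. For $h>1$ the powers are
$\theta-2$, $\theta-1$, $\theta-1$, and $\frac34(\theta-1)$, which are negative.
So all series converge, and
\[
 \mom{D+H}q\le CA^{2-2s}+C\mom Dq^{1/4}.
\]
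We absorb the last term. Neither $z^h$ nor $\tau$ depends on $\kappa$, so
monotone convergence as $\kappa\downarrow0$ proves \eqref{eq:apriori}.

By \eqref{eq:apriori} and Lemma~\ref{lem:moments},
$\PP(D_\theta(u)>A^3)\le C(q)A^{-q}$ for all $A\ge1$ and $q\ge1$. Hence all
moments of $D_\theta(u)$ are bounded, which is \eqref{eq:main1}.

If $s=1$, the right-hand side of \eqref{eq:apriori} does not depend on $A$. For
$A$ larger than all $|k|$ with $\lambda_k\ne0$, all correctors vanish. Then
$\Omega_A=\Omega$, and $H_A$ is comparable to
$\int_0^T\int_{\{u>0\}}u^\theta u_{xx}^2\dd t$. Let
$\Phi_i(r)=r^{(\theta+2)/2}\sum_{h\ge2^{-i}}\chi(r/h)$. Uniformly in $i$,
\[
 (\Phi_i(u))_{xx}^2\le C\one_{\{u>0\}}\big(u^\theta u_{xx}^2+u^{\theta-2}u_x^4\big).
\]
Letting $i\to\infty$ gives \eqref{eq:main2}.
\end{proof}

\subsection{Optimality of the range}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
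Let $\theta=\alpha+1$, so that $\theta<\frac{2-2s}{1+s}$. For $T'>0$, let $U$ be
a regular solution on $[0,T']$ with $U(0)=1$, with $\lambda_{\pm1}=1$, and with
$\lambda_k=0$ otherwise. We first show that
\begin{equation}\label{eq:lower}
 \E\int_0^{T'}\cD_\theta(U)\dd t\ge cT'-C
\end{equation}
with positive constants depending only on $\theta$.

Put $y=\|U_x\|_3$, so that $\|U-1\|_\infty\le Cy$. The process
$X=\langle U,\cos\rangle$ satisfies $|X|\le2\pi$. Its drift obeys
$|\cB(U,\cos)|\le C(y+y^3)$, and its quadratic variation grows at a rate of at
least $\pi^{-1}(\int U\sin^2)^2\ge\pi-Cy$. It\^o's formula for $X^2$ gives
\[
 \pi T'\le4\pi^2+C\,\E\int_0^{T'}(y+y^3)\dd t .
\]
By Lemma~\ref{lem:interp}, $y^3\le C(1+\cD_\theta(U))$ and
\[
 y^4\le C\|U\|_\infty^{2-\theta}\cD_\theta(U)\le C(1+\cD_\theta(U))\cD_\theta(U).
\]
Distinguishing between small and large values of $\cD_\theta(U)$, we see that
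$y+y^3\le\epsilon+C(\epsilon)\cD_\theta(U)$ for every $\epsilon>0$. A small
choice of $\epsilon$ proves \eqref{eq:lower}.

For a positive integer $k$, take $h=k^{-1-s}$ and $T'=h^2k^4T=k^{2-2s}T$, and set
\[
 u(t,x)=h\,U(h^2k^4t,kx).
\]
By Brownian scaling, $u$ is a regular solution on $[0,T]$ with $u(0)=h$, and its
only nonzero amplitudes are $\lambda_{\pm k}=hk=k^{-s}$. This noise satisfies the
bound in the theorem. By \eqref{eq:lower},
\[
 \E D_\theta(u)=h^\theta\,\E\int_0^{T'}\cD_\theta(U)\dd t
 \ge k^{-(1+s)\theta}\big(cTk^{2-2s}-C\big),
\]
which tends to infinity as $k\to\infty$.
\end{proof}

\section{Convergence of Approximate Solutions}\label{sec:conv}

Assume (H1) and (H2). For $n\ge1$, let $u_n$ be a regular solution with
amplitudes $\lambda_k\one_{\{|k|\le n\}}$ whose initial law is the image of
$\Lambda^0$ under $J_n$. It exists by Theorem~\ref{thm:GK}. We denote the
corresponding Brownian motions, noise coefficients, and drift by $\beta^n_k$,
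$\sigma_k^n$, and $\cB_n$. Hypotheses (H1) and (H2) hold with the same $\mu$ and
$\ell$ for all $n$. Fix an admissible $\theta$ and let $r=(\theta+6)/2>3$.
Theorem~\ref{thm:apriori} and Lemma~\ref{lem:interp} give
\begin{equation}\label{eq:unif}
 \sup_n\E\Big[D_\theta(u_n)+\|u_n\|^r_{L^r(0,T;W^{1,r})}\Big]<\infty .
\end{equation}

\subsection{Tightness}
The term $u_x^3$ calls for strong compactness of the gradients. No bound on
$u_{xx}$ is available, but the bound on $H_A$ can take its place.

\begin{lemma}\label{lem:equi}
For every $\epsilon>0$,
\[
 \lim_{K\to\infty}\sup_n\PP\big(\|u_n-J_Ku_n\|_{L^3(0,T;W^{1,3})}>\epsilon\big)=0 .
\]
\end{lemma}

\begin{proof}
We omit the index $n$. By \eqref{eq:unif} and interpolation between $L^1$ and
$L^r$, it is enough to prove the claim for $\|u_x-J_Ku_x\|_{L^1(\cO_T)}$. For
$h_0\in\HH$ with $h_0<1$ and for $A\ge1$, put
\[
 F=\sum_{h_0\le h\le1/h_0}\chi(v^h/h)\,v^h_x .
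\]
We compare $F$ with $u_x=\sum_h\chi(u/h)u_x$. The terms with
$h\notin[h_0,1/h_0]$ are supported in $\{u<h_0\}\cup\{u>1/h_0\}$. The
$L^1(\cO_T)$-norm of their sum is at most
\[
 Ch_0^{(2-\theta)/4}D_\theta(u)^{1/4}+Ch_0^{1/2}\|u_x\|_{L^2(\cO_T)} .
\]
For the other terms we use
\[
 |\chi(u/h)u_x-\chi(v^h/h)v^h_x|\le|z^h_x|+Ch^{-1}|z^h||u_x| .
\]
With \eqref{eq:z}, Lemma~\ref{lem:moments}, and \eqref{eq:unif}, this yields
\[
 \E\|u_x-F\|_{L^1(\cO_T)}\le Ch_0^{1/4}+C(h_0)A^{-s}.
\]
On $\Omega_A$, the derivative $F_x$ is the sum of the terms
$\chi(v^h/h)v^h_{xx}+h^{-1}\chi'(v^h/h)(v^h_x)^2$. Hence \eqref{eq:apriori} gives
$\E[\one_{\Omega_A}\|F_x\|_{L^1(\cO_T)}]\le C(h_0,A)$. It follows that
\[
 \PP\big(\|u_x-J_Ku_x\|_{L^1(\cO_T)}>\epsilon\big)
 \le\frac CA+\frac{Ch_0^{1/4}+C(h_0)A^{-s}+C(h_0,A)K^{-1}}{\epsilon},
\]
uniformly in $n$. Let $K\to\infty$, then $A\to\infty$, and finally $h_0\to0$.
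\end{proof}

\begin{lemma}\label{lem:tight}
The laws of $u_n$ are tight on the Polish space
\[
 \mathcal X=C([0,T];\fM)\cap L^3(0,T;W^{1,3}(\cO)).
\]
\end{lemma}

\begin{proof}
Let $\phi\in C^\infty(\cO)$. By \eqref{eq:unif}, $\cB_n(u_n,\phi)$ is bounded in
$L^{r/3}(\Omega\times(0,T))$, where $r/3>1$. By \eqref{eq:qv}, the quadratic
variation of the martingale in \eqref{eq:weak} has a deterministic Lipschitz
bound. Thus $\langle u_n,\phi\rangle$ is tight in $C([0,T])$. We apply this to a
countable dense set of test functions. Since $\fM$ is compact, the
Arzel\`a--Ascoli theorem gives tightness in $C([0,T];\fM)$.

The operator $J_K$ maps $C([0,T];\fM)$ continuously into the Banach space
$L^3(0,T;W^{1,3})$. So $(J_Ku_n)_n$ is tight in that space for every $K$. By
Lemma~\ref{lem:equi}, the same is true of $(u_n)_n$.
\end{proof}

By the theorems of Prokhorov and Skorokhod, we may pass to a subsequence and to
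copies on a common probability space such that, almost surely,
\begin{equation}\label{eq:conv}
 (u_n,(\beta^n_k)_k)\to(u,(\beta_k)_k)\qquad\text{in }
 \mathcal X\times C([0,T])^{\Z}.
\end{equation}
Let $(\mathcal F_t)$ be the usual augmentation of the filtration generated by
$(u,(\beta_k)_k)$.

\subsection{Identification of the limit}
We use the martingale method of \cite{BO,HS}.

\begin{lemma}\label{lem:ident}
The $\beta_k$ are independent $(\mathcal F_t)$-Brownian motions, and $u$
satisfies \eqref{eq:weak}.
\end{lemma}

\begin{proof}
Fix $\phi\in C^\infty(\cO)$ and set
\[
 M^n(t)=\langle u_n(t)-u_n(0),\phi\rangle-\int_0^t\cB_n(u_n,\phi)\dd t',\qquad
 m_k^n=-\langle u_n,\sigma^n_k\phi_x\rangle .
\]
Define $M$ and $m_k$ in the same way from $u$. The process $M$ is adapted, since
$\int_0^t\cB(u,\phi)\dd t'$ is the limit of $\int_0^t\cB(J_Ku,\phi)\dd t'$. The
cubic terms in $\cB$ are continuous on $L^3(0,T;W^{1,3})$. Hence \eqref{eq:conv}
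implies $M^n\to M$ and $m_k^n\to m_k$ uniformly on $[0,T]$, almost surely.

The processes
\[
 \beta_k^n,\quad\beta_k^n\beta_l^n-\delta_{kl}t,\quad M^n,\quad
 M^n\beta^n_k-\int_0^tm_k^n\dd t',\quad
 (M^n)^2-\int_0^t\sum_k(m^n_k)^2\dd t'
\]
are martingales for the filtration generated by $(u_n,(\beta_k^n)_k)$, because
this property depends only on the law. By \eqref{eq:qv}, they are bounded in
$L^2(\Omega)$ uniformly in $n$, and the series over $k$ is dominated by
$C\sum_k\lambda_k^2$. We test their increments with bounded continuous
functionals of the past and apply Vitali's theorem. This shows that the limit
processes are martingales for the filtration generated by $(u,(\beta_k)_k)$, and
by continuity also for $(\mathcal F_t)$. L\'evy's characterization gives the
first claim. Moreover, $M-\sum_k\int_0^\cdot m_k\dd\beta_k$ is a continuous
martingale with vanishing quadratic variation, so it is zero.
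\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $J_nu_0\to u_0$ in $\fM$ for every $u_0\in\fM$, the law of $u(0)$ is
$\Lambda^0$. By Lemma~\ref{lem:ident}, $u$ is a martingale solution. The sequence
$(u_n)$ does not depend on $\alpha$, and by Theorem~\ref{thm:apriori} it
satisfies \eqref{eq:main1} uniformly in $n$ for every $\alpha\in(\alpha_s,0)$. If
$s=1$, the same holds for \eqref{eq:main2}. By \eqref{eq:conv}, the powers
$u_n^{(\alpha+3)/4}$ and $u_n^{(\alpha+3)/2}$ converge almost surely in
$L^1(\cO_T)$ to the corresponding powers of $u$. Weak lower semicontinuity of the
norms and Fatou's lemma carry both estimates over to $u$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:angle}]
Apply \eqref{eq:main1} along a sequence $\alpha\downarrow\alpha_s$. Almost
surely, for almost all $t$ and all $\alpha$ in this sequence,
$u(t)^{(\alpha+3)/4}$ lies in $W^{1,4}(\cO)\subset C^{3/4}(\cO)$. At a zero
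$x_0$, this gives $u(t,x)\le C|x-x_0|^{3/(\alpha+3)}$. It remains to note that
$3/(\alpha_s+3)=\frac34(1+s)>1$.
\end{proof}

\medskip\noindent\textbf{Concluding remarks.}
The weak formulation \eqref{eq:weak} makes sense as soon as
$\sum_k\lambda_k^2<\infty$, and one would like to have solutions under this
condition alone. We have not been able to settle the range $0\le s\le1/3$.
Theorem~\ref{thm:sharp} does not exclude solutions there. It shows that they
cannot be obtained from a priori bounds of the form \eqref{eq:main1} with
$\alpha\in(-1,0)$ which are uniform in the data. The endpoint $\alpha=\alpha_s$
and the validity of an energy estimate for rough noise also remain open.

\appendix
\section{It\^o's Formula}\label{app:ito}

We justify \eqref{eq:itoG}. Almost surely, the regular solution $u$ is bounded
and uniformly continuous, and $\varphi=u^{11/8}$ belongs to $L^2(0,T;H^2)$.
Finiteness of $D_{3/4}(u)$ gives $u_x,\varphi_x\in L^4(\cO_T)$. Both $u^3$ and
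$\psi$ are $C^2$-functions of $\varphi$, so they belong to
$L^2(0,T;H^2)\cap L^4(0,T;W^{1,4})$. The corrector $z$ is continuous in time with
values in every $H^i$. It follows that, almost surely,
\[
 \Pi,\ V_k\in L^2(\cO_T),\qquad u_x^3\in L^{4/3}(\cO_T),
\]
and only finitely many $V_k$ are nonzero.

By \eqref{eq:v}, $J_Kv(\cdot,x)$ is a real semimartingale for every $x$. We apply
the scalar It\^o formula to $G(J_Kv)$, integrate over $\cO$, and integrate by
parts. This gives
\begin{align*}
 \int G(J_Kv(\tau))={}&\int G(J_Ku(0))
 +\sum_k\int_0^\tau\langle G'(J_Kv),J_KV_k\rangle\dd\beta_k\\
 &+\int_0^\tau\!\!\int\Big[-(G'(J_Kv))_{xx}J_K\Pi
 +(G'(J_Kv))_x\,J_K(u_x^3-c_Sv_x)\\
 &\hspace{5em}+\frac12G''(J_Kv)\sum_k(J_KV_k)^2\Big]\dd t .
\end{align*}
Fix a path. On $\cO\times[0,\tau]$ we have $|z|\le h/8$, and $J_Kv\to v$
uniformly. By uniform continuity, for large $K$ the support of $G''(J_Kv)$ has a
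spatial $2/K$-neighbourhood on which $h/4<u<4h$. Hence $J_Kv=J_K(\psi-z)$ near
this support. Since $\psi-z\in L^2(0,T;H^2)\cap L^4(0,T;W^{1,4})$, we conclude
that
\[
 G'(J_Kv)\to G'(v)\qquad\text{in }L^2(0,\tau;H^2)\cap L^4(0,\tau;W^{1,4}).
\]
So all Lebesgue integrals converge almost surely. The stochastic integrands
converge almost surely in $L^2(0,\tau)$, and therefore the stochastic integrals
converge in probability. This proves \eqref{eq:itoG}.

\end{document}
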